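# Consistent and Clone-Proof Voting Rules: A Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Young showed that the deterministic voting rules that are consistent across electorates are the scoring rules. Elkind, Faliszewski and Slinko showed how vulnerable scoring rules are to cloning. We prove the analogue of Young's theorem for randomized rules that are immune to cloning. Under efficiency, decisiveness and supermajority axioms, a rule is consistent and independent of clones if and only if it selects the stable lotteries of a convex scoring function. These are the proportions of clones at which all fielded clones tie in expected score and no entrant scores more.

## 1. Introduction

### 1.1 Previous results

A rule is *consistent* if an outcome chosen by two electorates is also chosen by their union. Smith [12] and Young [15] showed that the anonymous, neutral, continuous and consistent deterministic rules are the scoring rules.

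A rule is *independent of clones* (Tideman [14]) if adding near-copies of a candidate does not affect the other candidates. Elkind, Faliszewski and Slinko [7] studied when cloning changes the winner under Plurality, Borda and other rules. In their model, voters order the clones uniformly at random.

The strongest known results on combining the two properties are due to Brandl, Brandt and Seedig [2], and were recently refined by Brandl and Brandt [1].

- No decisive deterministic rule has both properties.
- Two randomized rules have both: random dictatorship and Fishburn's maximal lotteries [8].
- Maximal lotteries is the only such rule if one also demands Condorcet-consistency, or strengthens independence of clones to composition-consistency.

These results single out one rule. To my knowledge, no structure theorem was known for the class of consistent, clone-independent rules. This paper gives one.

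### 1.2 The model

Candidates come from an infinite universe. A *profile* on a finite set $A$ is a nonzero vector $R\ge0$ indexed by the rankings (linear orders) of $A$. Its entry $R(\pi)$ is the real weight of the voters with ranking $\pi$. We identify a ranking with its unit vector. We write $\mathbf 1$ for the all-ones profile, $\Delta(A)$ for the set of lotteries, and $u$ for the uniform lottery.

A *rule* $f$ assigns to every profile a nonempty convex set $f(R)\subseteq\Delta(A)$. It satisfies $f(\lambda R)=f(R)$ for $\lambda>0$ and has a closed graph for each $A$. This is the framework of [2], with real instead of rational numbers.

A *clone set* is a set of candidates that is consecutive in every ranking of positive weight. We use five axioms.

- **(Con) Consistency.** $f(R)\cap f(R')\subseteq f(R+R')$.
- **(Clo) Independence of clones.** Let $R'$ arise from $R$ by deleting all members of a clone set $B$ except $b$. Then $f(R')$ is the image of $f(R)$ under the map that moves all probability on $B$ to $b$.
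- **(Par) Pareto efficiency.** If all voters rank $a$ above $b$, then $p_b=0$ for all $p\in f(R)$.
- **(Dec) Decisiveness.** For $|A|\ge2$, the profiles at which $f$ selects a single, non-uniform lottery are dense.
- **(Maj) Supermajority.** There is $\theta<1$ such that, with two candidates, one who is preferred by a fraction at least $\theta$ of the voters gets probability 1.

The word "non-uniform" is an addition to the decisiveness axiom of [2]. It says that an exact tie among all candidates is exceptional.

### 1.3 Results

Let $g:[0,1]\to\mathbb R$ be continuous, and let $U_a(\pi)$ be the set of candidates ranked above $a$ in $\pi$. Define the *score* of $a$ at a lottery $p$ by
$$\Phi_a(R,p)=\sum_\pi R(\pi)\int_0^1 g\big(p(U_a(\pi))+v\,p_a\big)\,dv,$$
and put
$$f_g(R)=\{p\in\Delta(A):\ p_a>0\Rightarrow \Phi_a(R,p)=\max_b\Phi_b(R,p)\}.$$

This has a direct meaning in the model of [7]. Suppose each party $a$ fields about $Np_a$ randomly ordered clones, and position $j$ earns $g(j/N)$ points. As $N\to\infty$, the expected score of a clone of $a$ tends to $\Phi_a(R,p)$.

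The family $f_g$ is not new. Up to reversing $[0,1]$, these are the *$g$-stable lotteries* of Charikar et al. [4] and Cai et al. [3]. They generalize the stable lotteries of Cheng et al. [5], and were designed as tools for committee selection and metric distortion. What is new is that the axioms force this family, and force $g$ to be convex.

**Theorem 1 (classification).** *A rule satisfies (Con), (Clo), (Par), (Dec) and (Maj) if and only if it equals $f_g$ for a continuous, convex, nonincreasing, nonconstant $g$. Every such $f_g$ is a rule, and it determines $g$ up to a positive affine transformation.*

The positional structure already follows from much weaker assumptions. For a function $H$ with $H(0)=H(1)=0$, put
$$\Psi_a(R,p)=\sum_\pi R(\pi)\,\big[H(p(U_a(\pi))+p_a)-H(p(U_a(\pi)))\big].$$

**Theorem 2 (representation).** *Let a rule $f$ satisfy (Con), (Clo) and the following two conditions.*

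- *(U) With two candidates, a unanimously preferred candidate gets probability 1.*
- *(T) For $|A|\ge2$, the set $\{R:u\in f(R)\}$ has empty interior.*

*Then there is $H:\mathbb Q\cap[0,1]\to\mathbb R$ with $H(0)=H(1)=0$, unique up to a nonzero factor, such that for all $A$, all $R$, and all rational $p$ of full support,*
$$p\in f(R)\iff\Psi(R,p)=0.\tag{1}$$
*On $\mathbb Q\cap(0,1)$, the function $H$ is continuous and nowhere zero.*

Clearly (Par) implies (U), and (Dec) implies (T). Theorem 2 also covers random dictatorship, which violates (Maj) and has $H(t)=1-t$ for $t>0$.

**Corollary 3.** *Maximal lotteries is the only rule that satisfies (Con), (Clo), (Par) and (Dec) and agrees with majority rule on two candidates.*

### 1.4 Tools

We use Kakutani's fixed point theorem and the following three facts.

- **Fort [9].** An upper semicontinuous compact-valued correspondence from a Baire space to a metric space is continuous on a dense $G_\delta$ set.
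- **Swanson [13], with Kraśkiewicz–Weyman [10].** For even $m\ge4$, every irreducible representation of $S_m$, other than the standard and the sign representation, has a nonzero vector fixed by an $m$-cycle.
- **(L)** Suppose linear maps $L_n$ between finite-dimensional spaces converge to a surjective map $L$, and $Lv=w$. Then there are $v_n\to v$ with $L_nv_n=w$ for all large $n$.

Studying the convex cone of profiles that select a given outcome is an idea of Young [15]. For earlier uses of representation theory in voting, see [6].

## 2. Convex scoring functions satisfy the axioms

Adding a constant to $g$ does not change $f_g$, so we always assume $\int_0^1g=0$. With $H(t)=\int_0^tg$ we have
$$p_a\Phi_a(R,p)=\Psi_a(R,p),\qquad \sum_ap_a\Phi_a(R,p)=0.\tag{2}$$
Hence $p\in f_g(R)$ if and only if $\Phi(R,p)\le0$. Also, if $\Phi(R,p)$ is a constant vector, then it is zero.

Call $g$ *regular* if it is continuous and convex, has mean zero, satisfies $g(0)>0>g(1)$, and has $H>0$ on $(0,1)$. After normalization, every $g$ in Theorem 1 is regular.

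**Lemma 4.** *Let $g$ be regular.*

1. *$\langle\Phi(R,y)-\Phi(R,x),\,y-x\rangle\le0$ for all lotteries $x,y$.*
2. *$p\in f_g(R)$ if and only if $\langle\Phi(R,x),p-x\rangle\ge0$ for all lotteries $x$.*
3. *For every $p$, the origin is an interior point of the convex hull of the vectors $\Phi(\pi,p)$, taken in $\mathbb R^A$ modulo constants.*
4. *Let $p\in f_g(R)$ and $c\in\mathbb R^A$. There is a profile $R'$ such that $\langle c,q-p\rangle\ge0$ for all $\varepsilon>0$ and all $q\in f_g(R+\varepsilon R')$.*

*Proof.* (1) It suffices to treat a single ranking $\pi$. By uniform approximation, we may take $g$ to be any smooth convex function.

Let $m=|A|$, $d=y-x$ and $x_r=x+rd$. Let $T_r$ and $Y$ be the piecewise linear functions on $[0,m]$ that interpolate the partial sums of $x_r$ and of $d$, in the order $\pi$. Then
$$\langle\Phi(\pi,x_r),d\rangle=\int_0^m g(T_r)Y'.$$
Since $\partial_rT_r=Y$ and $Y(0)=Y(m)=0$, the derivative in $r$ is
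$$\int_0^m g'(T_r)YY'=-\tfrac12\int_0^m g''(T_r)\,T_r'\,Y^2\le0.$$

(2) This is Minty's argument [11]. Membership in $f_g(R)$ means $\langle\Phi(R,p),p-x\rangle\ge0$ for all $x$. By part 1, this implies the stated condition. For the converse, put $x=p+\varepsilon(y-p)$, divide by $\varepsilon$, and let $\varepsilon\to0$.

(3) Let $d\ne0$ have coordinate sum zero. We need a ranking $\pi$ with $\langle d,\Phi(\pi,p)\rangle<0$.

Rank first the candidates with $p_a=0$ and $d_a<0$. Next rank the support of $p$ in increasing order of $d_a/p_a$. Call these ratios $\lambda_1\le\dots\le\lambda_k$, and call the corresponding partial sums of $p$ $t_1<\dots<t_k=1$. Rank all other candidates last. Then
$$\langle d,\Phi(\pi,p)\rangle=g(0)\sum_{p_a=0,\ d_a<0}d_a+\sum_{i<k}(\lambda_i-\lambda_{i+1})H(t_i)+g(1)\sum_{p_a=0,\ d_a\ge0}d_a.$$
Every term is nonpositive. They all vanish only if $d$ is a multiple of $p$, which is impossible.

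(4) By part 3, choose $R'$ with $\Phi(R',p)=c$ modulo constants. Applying part 2 to $q$, with $x=p$, gives
$$0\le\langle\Phi(R,p),q-p\rangle+\varepsilon\langle c,q-p\rangle.$$
The first term is nonpositive. ∎

**Proof that $f_g$ is a rule satisfying the axioms.** Let $g$ be as in Theorem 1. Since $\Phi$ is continuous, $f_g$ has a closed graph, and it has nonempty values by Kakutani's theorem. Its values are convex by Lemma 4(2). Since $\Phi$ is linear in $R$, scale invariance and (Con) hold.

*(Clo).* Let $p'$ be the image of $p$ when $B$ is merged into $b$. Scores outside $B$ are unchanged. If $p(B)>0$, the new score of $b$ is the $p$-weighted average of the scores in $B$. If $p(B)=0$, it equals each of them. So $p\in f_g(R)$ implies $p'\in f_g(R')$.

Conversely, let $p'\in f_g(R')$. By Kakutani's theorem, we can split $p'_b$ over $B$ so that only members with the highest score in $B$ get positive probability. That highest score is $\Phi_b(R',p')\le0$. So the resulting lottery lies in $f_g(R)$.

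*(Par).* Suppose all voters rank $a$ above $b$, and $p\in f_g(R)$ has $p_b>0$. Then $\Phi_b=0\ge\Phi_a$. Every voter gives $a$ at least the score of $b$, so every voter gives them equal scores. Thus, for each ranking of positive weight, $g$ is constant on $[p(U_b),p(U_b)+p_b]$. A convex nonincreasing function that is constant on an interval equals $g(1)$ there. Hence $\Phi_b<0$, a contradiction.

*(Dec).* By Fort's theorem, $f_g$ is continuous on a dense $G_\delta$ set of profiles. Suppose such a profile had distinct $p,q\in f_g(R)$. Lemma 4(4) with $c=p-q$ would keep $f_g(R+\varepsilon R')$ bounded away from $q$, contradicting continuity. Moreover, $u$ is selected only on the subspace $\Phi(R,u)=0$, which is proper by Lemma 4(3).

*(Maj).* The function $r(t)=H(t)/(t(1-t))$ extends to a positive continuous function on $[0,1]$. At the profile $x\,ab+(1-x)\,ba$ and the lottery $(t,1-t)$,
$$\Phi_a-\Phi_b=x\,r(t)-(1-x)\,r(1-t).$$
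For $x$ close to 1, this is positive for every $t$. ∎

## 3. Proof of the representation theorem

Throughout this section, $f$ satisfies (Con), (Clo), (U) and (T).

### 3.1 Elementary facts

**(F1) Neutrality.** Insert a new candidate $a'$ directly below $a$ in every ranking, and apply (Clo) by deleting either $a$ or $a'$. This shows that renaming $a$ as $a'$ commutes with $f$. Every relabeling is a composition of such renamings.

By convexity it follows that, if $R$ is invariant under a group of permutations of $A$, then $f(R)$ is closed under averaging over that group.

**(F2) Even cloning.** Given positive integers $k=(k_a)$, let $R^k$ replace each $a$ by $k_a$ clones. The weight of each ranking is divided equally among all orderings of the clones within their blocks. Let $p^k$ divide $p_a$ equally among the clones of $a$. By (Clo) and (F1),
$$p\in f(R)\iff p^k\in f(R^k).$$

**(F3)** If all voters rank a nonempty set $S$ above its complement, then $p(S)=1$ for all $p\in f(R)$. This follows from (U), because both sets are clone sets.

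**(F4)** Let $A=S\sqcup T$ with $|S|=|T|$. Call a profile *symmetric* if it is invariant under $\mathrm{Sym}(S)\times\mathrm{Sym}(T)$. Let $x_t$ spread probability $t$ evenly over $S$ and $1-t$ evenly over $T$.

The set $I(R)=\{p(S):p\in f(R)\}$ is a compact interval that depends upper semicontinuously on $R$. For symmetric $R$, (F1) shows that $t\in I(R)$ if and only if $x_t\in f(R)$. So on a connected set of symmetric profiles none of which selects $x_t$, the interval $I(R)$ lies always above $t$ or always below $t$.

### 3.2 Complete ties are governed by a scoring vector

Fix $A$ of even size $m\ge4$. The set $C=\{R:u\in f(R)\}$ is a convex cone. Let $Q$ be the space of real functions $F$ on rankings such that
$$F(R):=\sum_\pi R(\pi)F(\pi)=0\quad\text{for all }R\in C.$$

**Lemma 5.** *There is a nonzero $s\in\mathbb R^m$ with $\sum_js_j=0$ such that $Q$ is spanned by the functions $F_a(\pi)=s_{\text{position of }a\text{ in }\pi}$. Up to scaling, their only linear relation is $\sum_aF_a=0$.*

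*Proof.* By (T), $Q\ne0$. By neutrality, $Q$ is a representation of $\mathrm{Sym}(A)$.

Let $K$ be a transitive subgroup of $\mathrm{Sym}(A)$. By (F1), the indicator of each $K$-orbit of rankings lies in $C$. A $K$-fixed element of $Q$ is therefore constant on each orbit and sums to zero there. So it vanishes.

Apply this to the group generated by an $m$-cycle, and to the alternating group, which fixes the sign representation. All irreducible representations of $S_m$ are defined over $\mathbb R$. So by Swanson's theorem, $Q$ is a sum of $r\ge1$ copies of the standard representation
$$E=\{z\in\mathbb R^A:\textstyle\sum_az_a=0\}.$$

Split $A$ into equal halves $S,T$. The elements of $Q$ fixed by $\mathrm{Sym}(S)\times\mathrm{Sym}(T)$ form a space of dimension $r$. Exchanging $S$ and $T$ acts on this space as $-1$.

For a Euclidean unit vector $F$ in this space, $R_F=\mathbf 1+F/2$ is a symmetric profile. It is not in $C$, since $F(R_F)=1/2$. Moreover, $I(R_{-F})=1-I(R_F)$. If $r\ge2$, the unit sphere is connected, and this contradicts (F4) with $t=1/2$.

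Thus there is an equivariant isomorphism $E\to Q$. Let $F_a$ be the image of $e_a-u$. Equivariance gives $F_{\sigma a}(\sigma\pi)=F_a(\pi)$, so $F_a$ has the stated form. ∎

The next lemma shows that equal scores are also sufficient for a tie. Write $\mathbf F(R)=(F_a(R))_a$. This linear map is onto $E$.

**Lemma 6.** *Let $R^*$ be a profile with $\mathbf F(R^*)=0$. Then $u\in f(R^*)$. Moreover, whenever $p_n\to u$, there are $R_n\to R^*$ with $p_n\in f(R_n)$ for all large $n$.*

*Proof.* Let $Z$ be the unit sphere of $E$, and let $\delta=1/(2m^2)$. For $z\in Z$ define
$$\rho(z)(\pi)=\max\Big\{0,\ \delta-\max_{a\text{ above }b\text{ in }\pi}(z_b-z_a)\Big\}.$$
The map $\rho$ is Lipschitz. Each $\rho(z)$ is a profile, because a ranking that sorts $z$ in decreasing order gets positive weight.

The largest entry of $z$ is at least $1/(2m)$, and the smallest is negative. So, in decreasing order, some positive entry exceeds the next entry by at least $\delta$. Every ranking in $\rho(z)$ puts the candidates above this gap on top. By (F3),
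$$\langle z,q\rangle>0\quad\text{for all }q\in f(\rho(z)).$$
By compactness, this remains true with $\rho(z)+R_1$ in place of $\rho(z)$, for all sufficiently small profiles $R_1$.

The set $\mathbf F(\rho(Z))$ is a Lipschitz image of an $(m-2)$-sphere, so it has measure zero in the $(m-1)$-dimensional space $E$. We can therefore choose $R_1$ so that, in addition, $\mathbf F(\rho(z)+R_1)\ne0$ for all $z\in Z$.

Define a continuous map from the unit ball of $E$ to profiles by
$$\gamma(rz)=r(\rho(z)+R_1)+(1-r)R^*\qquad(z\in Z,\ 0\le r\le1).$$
For $v\ne0$ we have $\mathbf F(\gamma(v))\ne0$, and hence $u\notin f(\gamma(v))$.

Let $p$ be close enough to $u$. Since $\langle z,u\rangle=0$, compactness gives $\langle z,q-p\rangle>0$ for all $z\in Z$ and $q\in f(\gamma(z))$. Apply Kakutani's theorem to
$$(v,w)\longmapsto\operatorname*{argmin}_{v'\in E,\ \|v'\|\le1}\langle v',w\rangle\ \times\ \big(f(\gamma(v))-p\big).$$
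A fixed point with $w\ne0$ would have $v\in Z$ and $\langle v,w\rangle<0$, which is impossible. Hence $p\in f(\gamma(v))$ for some $v$.

For $p=u$, this forces $v=0$, so $u\in f(R^*)$. For $p=p_n$, the closed graph forces the corresponding points $v_n$ to tend to 0. Take $R_n=\gamma(v_n)$. ∎

### 3.3 Gluing the scoring vectors

Put $H_m(j/m)=s_1+\dots+s_j$. Let $p$ be a full-support lottery, on any candidate set, whose entries lie in $\frac1m\mathbb Z$.

By (F2) and Lemmas 5 and 6, $p\in f(R)$ if and only if every clone in $R^{mp}$ has $s$-score zero. The clones of $a$ have equal scores, and their total is $\Psi_a(R,p)$ computed with $H_m$. So (1) holds for such $p$, with $H_m$ in place of $H$.

If $H_m(t)=0$ for some $0<t<1$, then $(t,1-t)$ is selected at a unanimous two-candidate profile. This contradicts (U). So we may normalize $H_m(1/2)=1$.

Let $H'$ be any function with $H'(0)=H'(1)=0$ that satisfies (1) at the uniform lottery on $m$ candidates. The associated function $\Psi_a(\cdot,u)$ lies in $Q$ and is fixed by the stabilizer of $a$. It is therefore a multiple of $F_a$. So $H'$ is proportional to $H_m$ on the grid $\frac1m\mathbb Z\cap[0,1]$.

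In particular, $H_{m'}$ extends $H_m$ whenever $m$ divides $m'$. This defines $H$ on $\mathbb Q\cap[0,1]$, and proves (1), nonvanishing and uniqueness.

### 3.4 Continuity

Let $t_n\to t$ in $\mathbb Q\cap(0,1)$. Write $t=j/m$ with $m\ge4$ even and $m-j\ge2$. Among $m$ candidates, fix a set $S$ of size $j$ and a candidate $c\notin S$. Choose rational lotteries $p_n\to u$ with $p_n(S)=t_n$ and $p_n(c)=1/m$.

Put $F_a^n=\Psi_a(\cdot,p_n)$. This function is nonzero at rankings with $a$ on top. By Lemma 6 and (1), every limit point $G$ of $F_a^n/\|F_a^n\|$ vanishes on $C$. So $G=\sum_b\lambda_bF_b$ for some coefficients $\lambda_b$.

Like $F_a^n$, the function $G$ is unchanged when two adjacent candidates other than $a$ are swapped. Since $s_i\ne s_{i+1}$ for some $i$, the $\lambda_b$ with $b\ne a$ are all equal. So $G$ is a multiple of $F_a$. It follows that
$$F_a^n=\kappa_{a,n}\,(F_a+o(1))$$
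for some nonzero scalars $\kappa_{a,n}$.

Divide the identity $\sum_aF_a^n=0$ by the scalar of largest modulus. Since $\sum_aF_a=0$ is the only relation among the $F_a$, all ratios $\kappa_{a,n}/\kappa_{b,n}$ tend to 1. At a ranking with $c$ on top, both $F_c^n$ and $F_c$ equal $H(1/m)\ne0$. So all $\kappa_{a,n}$ tend to 1.

Summing over $a\in S$ at a ranking with $S$ on top gives $H(t_n)\to H(t)$. This proves Theorem 2. ∎

## 4. The scoring function is convex

From now on, $f$ satisfies all five axioms. Take $H$ from Theorem 2, with its sign chosen so that $H(2/3)>0$.

Let $t\in(0,1)$ be rational. By (F4) and (U), the lottery $(t,1-t)$ is selected at some profile $x\,ab+(1-x)\,ba$. By (1) and (Maj), the number $x=x(t)$ satisfies
$$xH(t)=(1-x)H(1-t),\qquad 1-\theta<x<\theta.$$
Thus $x(t)$ is continuous on the rationals. With $K=\theta/(1-\theta)$, we also get
$$1/K\le H(1-t)/H(t)\le K.\tag{3}$$

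**Lemma 7.** *$H$ is continuous at 0 and at 1.*

*Proof.* By (3), it suffices to treat 0. Suppose continuity fails there. Then there are rationals $\varepsilon_n\downarrow0$ such that
$$1/H(\varepsilon_n)\to\beta\in\mathbb R,\qquad H(1-\varepsilon_n)/H(\varepsilon_n)\to\kappa>0.$$

Take three candidates $a,b,z$ and a rational $t\in(0,1)$. Put $p_n=(t,\,1-t-\varepsilon_n,\,\varepsilon_n)$. The linear maps $(\Psi_a,\Psi_b)(\cdot,p_n)/H(\varepsilon_n)$ converge to a map $\Lambda_t$. With $h=\beta H(t)$ and $k=\beta H(1-t)$, its values are as follows.

| ranking | $\Lambda_t$ | ranking | $\Lambda_t$ |
|---|---|---|---|
| $abz$ | $(h,\ \kappa-h)$ | $baz$ | $(\kappa-k,\ k)$ |
| $azb$ | $(h,\ -h)$ | $bza$ | $(-k,\ k)$ |
| $zab$ | $(h-1,\ -h)$ | $zba$ | $(-k,\ k-1)$ |

With $x=x(t)$, put
$$B_t=x\,abz+(1-x)\,bza,\qquad B_t'=x\,azb+(1-x)\,baz.$$
In each of these profiles, $z$ is a dominated clone. So both select $(t,1-t,0)$, by (Clo) and (Par). From the table,
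$$\Lambda_t(B_t)=(0,x\kappa),\qquad\Lambda_t(B'_t)=((1-x)\kappa,0).$$
In particular, $\Lambda_t$ is onto $\mathbb R^2$. By (L), (1) and the closed graph, every strictly positive profile in $\ker\Lambda_t$ also selects $(t,1-t,0)$.

Let $R_0$ give weight $\kappa$ to $zab$ and $zba$, and weight 1 to the other four rankings. Then $\Lambda_{1/2}(R_0)=0$.

Let $R$ be near $R_0+B_{1/2}+B'_{1/2}$, and let $t$ be a rational near $1/2$. By continuity, there are $\lambda,\mu$ near 1 such that $R-\lambda B_t-\mu B_t'$ lies in $\ker\Lambda_t$. This vector is near $R_0$, so it is strictly positive. By (Con), $(t,1-t,0)\in f(R)$.

So $f$ is multivalued on an open set of profiles, contradicting (Dec). ∎

For a rational interval $J=[x,x+3h]\subseteq[0,1]$, consider the third difference
$$D(J)=H(x+3h)-3H(x+2h)+3H(x+h)-H(x).$$

**Lemma 8.** *$D(J)\ge0$ for every such $J$.*

*Proof.* **Step 1.** We show that every partition of $[0,1]$ into finitely many rational intervals satisfies $\sum_JD(J)\ge0$.

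Write the lengths of the intervals as $n_J/n$, and take $|S|=|T|=n$. Let $V(R)=\sum_{a\in S}\Psi_a(R,x_{2/3})$. The symmetric profiles with $V>0$ form a convex set, and by (1) none of them selects $x_{2/3}$.

This set contains a profile in which everyone ranks $S$ on top, because $H(2/3)>0$. There $I(R)=\{1\}$. So by (F4), every symmetric profile with $V>0$ has $I(R)\subseteq(2/3,1]$.

Now build two profiles. The first lists, for each $J$ from left to right, $n_J$ members of $S$ followed by $n_J$ members of $T$, averaged over all labelings within $S$ and within $T$. The second exchanges the roles of $S$ and $T$. Their sum $R$ is invariant under a transitive group. Hence $1/2\in I(R)$, and so $V(R)\le0$.

Under $x_{2/3}$, the set $S$ occupies the first two thirds of each $J$ in one profile, and the last two thirds in the other. The increments of $H$ over the whole intervals $J$ add up to $H(1)-H(0)=0$. So $V(R)$ is the sum of the increments over the middle thirds. Therefore $\sum_JD(J)=-3V(R)\ge0$.

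**Step 2.** We show that, for every $\varepsilon>0$, every rational interval $W\subseteq[0,1]$ has a partition with $\sum_JD(J)\le\varepsilon$.

Cut $W$ into $3n$ equal cells, on which $H$ has increments $e_1,\dots,e_{3n}$. For $r=0,1,2$, partition $W$ at the grid points whose index is congruent to $r$ modulo 3.

Each run of three consecutive cells occurs in exactly one of these three partitions. Together, the runs contribute
$$\sum_{i=2}^{3n-1}(e_{i-1}-2e_i+e_{i+1})=e_1-e_2-e_{3n-1}+e_{3n}.$$
There are four other parts. Each touches an endpoint of $W$ and has at most two cells. Since $H$ is continuous at the endpoints of $W$, the total over all three partitions tends to 0 as $n\to\infty$. So for large $n$, one of them has sum at most $\varepsilon$.

**Step 3.** Given $J$, partition its complement using Step 2, and apply Step 1. This gives $D(J)\ge-2\varepsilon$ for every $\varepsilon>0$. ∎

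**Lemma 9.** *$H(t)=\int_0^tg$ for a regular function $g$.*

*Proof.* Any four rational points lie on a common grid. Their third divided difference is a nonnegative combination of third divided differences at consecutive grid points. By Lemma 8, it is nonnegative. So the second divided difference $[x,y,z]H$ is nondecreasing in each argument.

Consequently, $[0,x,1]H$ and $[0,x,y]H$ are bounded when $x,y$ range over a compact subinterval of $(0,1)$. Hence so is
$$[x,y]H=(x-1)\,[0,x,1]H+y\,[0,x,y]H.$$
So $H$ is Lipschitz on the rationals of each such subinterval. By Lemma 7, it extends to a continuous function on $[0,1]$.

The extension satisfies (3) and has nonnegative third differences. Thus $H'''\ge0$ as a distribution. So $H$ is continuously differentiable on $(0,1)$, and $g=H'$ is convex.

The function $r(t)=H(t)/(t(1-t))=-[0,t,1]H$ is nonincreasing, and $r(2/3)>0$. By (3), $r(1-t)/r(t)\in[1/K,K]$. Together these facts show that $r$ is bounded above and bounded away from zero. In particular, $H>0$ on $(0,1)$.

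The convex function $g$ has limits, possibly infinite, at the two endpoints. By l'Hôpital's rule they equal $r(0+)$ and $-r(1-)$. So they are finite, and $g(0)>0>g(1)$. ∎

## 5. The rule equals $f_g$

So far, $f$ and $f_g$ select the same rational lotteries of full support. It remains to treat irrational lotteries and lotteries with zero entries.

**Lemma 10.** *If $\Phi(R,p)=0$, then $p\in f(R)$.*

*Proof.* Take rational full-support lotteries $p_n\to p$. Then $\Phi(R,p_n)\to0$.

By Lemma 4(3) and continuity, for large $n$ the convex hull of the vectors $\Phi(\pi,p_n)$, modulo constants, contains a fixed ball around the origin. So there are nonnegative $R_n\to0$ such that $\Phi(R+R_n,p_n)$ is constant, and hence zero. By (1) and (2), $p_n\in f(R+R_n)$. Now use the closed graph. ∎

The key idea for the next lemma is that interleaved clones make every regular $g$ behave like Borda's scoring function. This lets us add electorates with prescribed majority margins, in the spirit of [2].

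**Lemma 11.** *$f(R)\subseteq f_g(R)$ for all $R$.*

*Proof.* Suppose $q\in f(R)\setminus f_g(R)$. Then there are $a,b$ with $q_b>0$ and $\Phi_a(R,q)>\Phi_b(R,q)$.

**Step 1: a second lottery.** Even cloning preserves scores: each clone of $c$ has score $\Phi_c(R,q)$ at $(R^k,q^k)$. Split $b$ evenly into many clones, and move the probability of one clone to $a$. By uniform continuity of $g$, candidate $a$ still outscores that clone.

After renaming, we therefore have a profile $R$ on a set $A$ with $|A|\ge3$, a lottery $q\in f(R)$, a candidate $b$ and a lottery $p$ such that
$$q_b>0=p_b,\qquad\langle\Phi(R,p),p-q\rangle>0.\tag{4}$$

Condition (4) is open in $p$ on the facet $p_b=0$. The open segments from $q$ to a relatively open part of this facet sweep out an open subset of $\Delta(A)$. So we may assume that $p$ is positive on $A'=A\setminus\{b\}$, and that the open segment from $q$ to $p$ contains a rational point $x$. This point has full support.

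**Step 2: interleaving.** Replace each $c\in A$ by copies $(c,1),\dots,(c,N)$. Write $R^N$ and $y^N$ for the even clonings of a profile $R$ and a lottery $y$.

For a ranking $\pi$ of $A$ and a permutation $\sigma$ of $\{1,\dots,N\}$, form the ranking that lists all $(c,\sigma(1))$ in the order $\pi$, then all $(c,\sigma(2))$ in the order $\pi$, and so on. Let $\pi^{[N]}$ be $N$ times the average of these rankings over $\sigma$. Extend this linearly to $P\mapsto P^{[N]}$.

At $(P^{[N]},y^N)$, every copy of $c$ has score $\Phi^N_c(P,y)$, where $\Phi^N$ is the score computed from the mean-zero function
$$g_N(t)=\sum_{i=0}^{N-1}g\Big(\frac{i+t}N\Big).$$

Put $\kappa=g(0)-g(1)>0$. Since $g$ is continuous and convex, it is absolutely continuous. Approximating $g'$ in $L^1$ by continuous functions gives, uniformly in $t$,
$$g_N(t)-g_N(0)=\sum_i\int_{i/N}^{(i+t)/N}g'\ \longrightarrow\ -\kappa t.$$
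Since $g_N$ has mean zero, $g_N(t)\to\kappa(\frac12-t)$ uniformly. Therefore
$$\Phi^N(P,y)\to\Phi^\infty(P,y):=\tfrac\kappa2M_Py,$$
where $M_P$ is the skew-symmetric matrix of majority margins.

**Step 3: a surjective map.** For $N\le\infty$ and signed vectors $P$, define
$$L_N(P)=\big(\Phi^N(P,q),\ \Phi^N(P,p)|_{A'}\big),$$
with each component taken modulo constants. We claim that $L_\infty$ is onto.

Every skew-symmetric matrix equals $M_P$ for some signed $P$, as one sees from differences of rankings that differ by an adjacent swap. So a functional that vanishes on the image is a pair $\lambda,\mu\in\mathbb R^A$ of sum-zero vectors such that $\mu_b=0$ and $\lambda q^{\mathsf T}+\mu p^{\mathsf T}$ is symmetric.

Comparing row sums with column sums gives $\mu=-\lambda$. Then $\lambda(q-p)^{\mathsf T}$ is symmetric, so $\lambda$ is a multiple of $q-p$. Since $\lambda_b=0$ and $q_b\ne p_b$, we get $\lambda=\mu=0$. This proves the claim.

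Choose $P$ with $L_\infty(P)=\big(0,-\Phi(R,p)|_{A'}\big)$. By (2), we have $M_Pq=0$ and
$$\Phi(R,p)+\Phi^\infty(P,p)=-\alpha e_b$$
for some real $\alpha$. Skew-symmetry gives $\langle M_Pp,p-q\rangle=0$. So $\alpha q_b=\langle\Phi(R,p),p-q\rangle$, and $\alpha>0$ by (4). Adding a multiple of $\mathbf 1$ to $P$ changes none of this.

**Step 4: an electorate in which $b$ is dominated.** On the set $A'$, the map $\Phi^\infty(\cdot,p)$ vanishes at the all-ones profile. It is onto modulo constants, by Lemma 4(3). By (L), there are profiles $B_N'$ on $A'$ that converge to the all-ones profile and satisfy $\Phi^N(B_N',p)=0$.

Insert $b$ directly below a fixed $a\in A'$ in every ranking. This gives profiles $B_N\to B$ on $A$ with
$$\Phi^N(B_N,p)=-\beta_Ne_b,\qquad\beta_N\to\beta=\tfrac\kappa2\,p_a\,|A'|!>0.$$

By Lemma 10, $(B'_N)^{[N]}$ selects $p^N$. The profile $B_N^{[N]}$ arises from it by inserting each $(b,j)$ directly below $(a,j)$. So $p^N\in f(B_N^{[N]})$, by (Clo) and (Par).

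**Step 5: the contradiction.** Add a multiple of $\mathbf 1$ to $P$ so that $P-(\alpha/\beta)B$ is strictly positive. By (L), choose $P_N\to P$ with $L_N(P_N)=L_\infty(P)$. Then
$$\Phi^N(P_N,q)=0,\qquad\Phi(R,p)+\Phi^N(P_N,p)=-\alpha_Ne_b,\qquad\alpha_N\to\alpha.$$

Fix $N$ so large that $\alpha_N,\beta_N>0$ and $P_N-(\alpha_N/\beta_N)B_N$ is strictly positive. Put
$$R^*=R^N+P_N^{[N]}.$$
The first summand selects $q^N$ by (F2), and the second does so by Lemma 10. Hence $q^N\in f(R^*)$.

We can also write
$$R^*=\Big[R^N+\big(P_N-\tfrac{\alpha_N}{\beta_N}B_N\big)^{[N]}\Big]+\tfrac{\alpha_N}{\beta_N}B_N^{[N]}.$$
In the bracketed profile all scores at $p^N$ vanish, so it selects $p^N$ by Lemma 10. The last term selects $p^N$ by Step 4. Hence $p^N\in f(R^*)$.

By convexity, $x^N\in f(R^*)$. This lottery is rational and has full support, so (1) gives $\Phi(R^*,x^N)=0$. But then
$$\langle\Phi(R^*,p^N)-\Phi(R^*,x^N),\ p^N-x^N\rangle=\alpha_Nx_b>0,$$
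which contradicts Lemma 4(1). ∎

**Completion of the proof of Theorem 1.**

*The reverse inclusion.* Suppose $p\in f_g(R)\setminus f(R)$. Since $f(R)$ is compact and convex, there is $c$ with $\langle c,q-p\rangle<0$ for all $q\in f(R)$.

Take $R'$ from Lemma 4(4), and choose $q_\varepsilon\in f(R+\varepsilon R')$. By Lemma 11, $\langle c,q_\varepsilon-p\rangle\ge0$. Any limit point of $q_\varepsilon$ as $\varepsilon\to0$ lies in $f(R)$, which is a contradiction. Thus $f=f_g$.

*The function $g$ is nonincreasing.* Suppose $g(x)<g(y)$ for some $x<y$. Consider the four points
$$(g(0),g(0)),\quad(g(1),g(1)),\quad(g(0),g(1)),\quad(g(x),g(y)).$$
The origin lies strictly between the first two, and the last two lie on opposite sides of the diagonal. So the origin is interior to their convex hull.

With enough candidates, each of the four points is approximated arbitrarily well by $(\Phi_a(\pi,u),\Phi_b(\pi,u))$ for a ranking $\pi$ with $a$ above $b$. So some mixture of such rankings has $\Phi_a=\Phi_b=0$ at $u$.

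Average this mixture over all permutations of the other candidates. By (2), all scores then vanish, and so $u$ is selected. This contradicts (Par).

*Uniqueness.* By Theorem 2, $f$ determines $H$ up to a factor. The factor is positive because $H>0$. ∎

## 6. Consequences and limits

**A Condorcet principle.** Let $f=f_g$ with $g$ regular, and put
$$\theta^*=\frac{g(0)}{g(0)-g(1)}.$$
Consider the lottery that picks $a$ surely. A rival earns $g(0)$ from voters who prefer her to $a$, and $g(1)$ from the others. So this lottery is selected exactly when $a$ beats every rival with a share of at least $\theta^*$.

By convexity, $g(0)+g(1)\ge2\int_0^1g=0$, with equality only for affine $g$. So $\theta^*\ge1/2$, again with equality only for affine $g$.

**Proof of Corollary 3.** Majority rule on two candidates implies (Maj), so Theorem 1 applies. It also forces $\theta^*=1/2$, so $g$ is affine. Then $f_g(R)=\{p:M_Rp\le0\}$, which is the set of maximal lotteries. The converse follows from Theorem 1. ∎

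**Metric distortion.** Cai et al. [3] show that no choice of $g$ gives $g$-stable lotteries a metric distortion below $2.1232$. The best lower bound they report for arbitrary rules is $2.11264$. By Theorem 1, the stronger bound applies to every rule that satisfies the five axioms.

**What is not proved.**

- The proofs use real voter weights. I do not claim the theorems for rules defined only on finite electorates, which is the setting of [1].
- I do not know whether the word "non-uniform" can be removed from (Dec).
- Without (Maj), Theorem 2 still applies, but I have not determined which functions $H$ occur.
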